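\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{satz}{Theorem}[section]
\newtheorem{defi}[satz]{Definition}
\newtheorem{lem}[satz]{Lemma}
\newtheorem{prop}[satz]{Proposition}
\newtheorem{koro}[satz]{Corollary}
\numberwithin{equation}{section}
\newcommand{\K}{\mathcal{K}^n}
\newcommand{\D}{\mathcal{D}}
\newcommand{\MVal}{\mathbf{MVal}}
\newcommand{\pf}{\noindent{\it Proof}: }
\newcommand{\pfof}[1]{\medskip\noindent PROOF OF #1: }
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\Large\bf A Classification of Blaschke-Minkowski Homomorphisms\\ and of Monotone Minkowski Valuations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
{\bf Abstract.} The generating functions of all Blaschke-Minkowski homomorphisms, even or not, are characterized by two linear differential inequalities in one variable. These maps turn out to be always monotone up to translations. We extend the classification to all continuous, translation invariant and rotation intertwining Minkowski valuations with this property, in every degree and without assuming homogeneity. In degrees $2,\ldots,n-1$ the monotone ones are exactly the mixed volumes with a rotated body of revolution and copies of a disk. As an application, the multiples of the projection body operator are the only Blaschke-Minkowski homomorphisms that map some body with interior points to a polytope.
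\end{quote}

\section{Introduction and Statement of Main Results}

Throughout, $n\geq3$ and $\K$ is the space of nonempty compact convex subsets of $\mathbb{R}^n$ with the Hausdorff metric. We write $h(K,\cdot)$ for the support function, $V(K)$ for the volume and $S_i(K,\cdot)$ for the area measure of order $i$ of $K\in\K$. Fix an orthonormal basis $e_1,\ldots,e_n$ and the pole $e=e_n$. For $x\in S^{n-1}$ put $x_l=x\cdot e_l$ and $t=x\cdot e$. Objects invariant under the stabilizer $SO(n-1)$ of $e$ are called \emph{zonal}. A zonal function $g$ is regarded as a function of $t$, and its convolution with a measure $\mu$ is
\[(\mu\ast g)(u)=\int_{S^{n-1}}g(u\cdot x)\,d\mu(x).\]

A map $\Phi:\K\to\K$ is a \emph{Minkowski valuation} if $\Phi(K\cup L)+\Phi(K\cap L)=\Phi K+\Phi L$ whenever $K\cup L$ is convex. Let $\MVal$ be the cone of those which are continuous, translation invariant and commute with $SO(n)$, and let $\MVal_i$ consist of its members that are homogeneous of degree $i$. The elements of $\MVal_1$ are Minkowski endomorphisms. The elements of $\MVal_{n-1}$ are the \emph{Blaschke-Minkowski homomorphisms}, that is, the continuous rotation intertwining maps that take Blaschke sums to Minkowski sums.

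Schuster \cite{Sch07} proved that every Blaschke-Minkowski homomorphism satisfies
\begin{equation}\label{bm}
h(\Phi K,\cdot)=S_{n-1}(K,\cdot)\ast g
\end{equation}
with a continuous zonal \emph{generating function} $g$. He showed that the even generating functions are exactly the support functions of symmetric bodies of revolution. For general $g$ he gave an implicit criterion, quantified over all centered measures on the sphere. Kiderlen \cite{Kid} classified the weakly monotone Minkowski endomorphisms. Schuster and Wannerer \cite{SW} extended the convolution representation to all of $\MVal$, and they recorded the precise description of the generating functions in (\ref{bm}) as an open problem. Regularity results and necessary conditions were later obtained by Dorrek \cite{Dor} and by Brauner and Ortega-Moreno \cite{BO}.

Our first theorem solves this problem. Its statement involves the following notion.

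\begin{defi}
A map $\Phi:\K\to\K$ is monotone if $K\subseteq L$ implies $\Phi K\subseteq\Phi L$. It is translatively monotone if $K\subseteq L$ implies that $\Phi K$ is contained in a translate of $\Phi L$.
\end{defi}

\begin{satz}\label{A}
A map $\Phi:\K\to\K$ is a Blaschke-Minkowski homomorphism if and only if it is given by (\ref{bm}) with a function $g\in C[-1,1]$ such that, for some $a\in\mathbb{R}$,
\begin{equation}\label{ode1}
g-tg'+at\geq0\qquad\mbox{and}\qquad(1-t^2)g''+g-tg'+at\geq0
\end{equation}
as distributions on $(-1,1)$. Every such map is translatively monotone. It is monotone if and only if one can take $a=0$, that is, if and only if $g$ is the support function of a body of revolution.
\end{satz}

The classification extends to all degrees. A distribution on $S^{n-1}$ is called \emph{weakly positive} if it becomes nonnegative after adding a linear function. For $1\leq j\leq n-1$ and zonal $g$, put
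\begin{equation}\label{Dj}
\D_jg=g-tg'+\frac{x_1^2+\cdots+x_j^2}{j}\,g''.
\end{equation}
The meaning of (\ref{Dj}) as a distribution on the sphere is explained in Section 2.

\begin{satz}\label{B}
A map $\Phi:\K\to\K$ is a translatively monotone element of $\MVal$ if and only if
\begin{equation}\label{rep}
h(\Phi K,\cdot)=c_0+\sum_{i=1}^{n-1}S_i(K,\cdot)\ast g_i+c_nV(K),
\end{equation}
where $c_0,c_n\geq0$ and the $g_i$ are integrable zonal functions such that $\D_{n-i}g_i$ is weakly positive. In this case each $g_i$ generates an element of $\MVal_i$. The map $\Phi$ is monotone if and only if $\D_{n-i}g_i\geq0$ for all $i$.
\end{satz}

For $i=1$ the condition is Kiderlen's, so translative monotonicity of a Minkowski endomorphism is the same as his weak monotonicity. For $i\geq2$ it says that, for some $a\in\mathbb{R}$,
\[g_i-tg_i'+at\geq0\quad\mbox{and}\quad(1-t^2)g_i''+(n-i)(g_i-tg_i'+at)\geq0\quad\mbox{on }(-1,1).\]
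By Theorem \ref{B}, translatively monotone elements of $\MVal$ are sums of homogeneous ones. Dorrek \cite{Dor} showed that this is false for general elements of $\MVal$.

In the monotone case the answer is geometric. Let $D$ be the unit ball of $e^\bot$. For a body of revolution $L$ with axis $e$ and $u=\vartheta e$, $\vartheta\in SO(n)$, write $L^u=\vartheta L$.

\begin{satz}\label{C}
A map $\Phi:\K\to\K$ is a monotone element of $\MVal$ if and only if
\[h(\Phi K,u)=c_0+(h(K,\cdot)\ast\mu)(u)+\sum_{i=2}^{n-1}V(K[i],L_i^u,D^u[n-1-i])+c_nV(K),\]
where $c_0,c_n\geq0$, $\mu$ is a nonnegative zonal measure with centroid at the origin, and $L_2,\ldots,L_{n-1}\in\K$ are arbitrary bodies of revolution.
\end{satz}

A segment $L_i$ gives the projection body operator of order $i$. The choice $L_i=D$ gives the even part of a mean section operator, see \cite{BOS}. In both cases this holds up to a constant factor.

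Theorem \ref{A} needs no monotonicity hypothesis. The next result shows that $n-1$ is the only degree between $1$ and $n-1$ in which this hypothesis comes for free.

\begin{satz}\label{E}
For $1\leq i\leq n-2$, the function $1+(n-i)t^2$ generates an even element of $\MVal_i$ which is not translatively monotone.
\end{satz}

For $i=1$ the existence of such examples is due to Dorrek \cite{Dor}. We do not obtain an explicit description of the elements of $\MVal_i$, $i\leq n-2$, which fail to be translatively monotone; that problem remains open.

Finally, we remove the evenness assumption from the characterization of the projection body operator $\Pi$ in \cite[Theorem 1.5]{Sch07}.

\begin{satz}\label{F}
If a Blaschke-Minkowski homomorphism $\Phi$ maps some convex body with interior points to a polytope, then $\Phi=c\Pi$ with $c\geq0$.
\end{satz}

The passage from monotonicity to differential inequalities follows the first variation method used for real valued valuations by Bernig and Fu \cite{BF} and by Colesanti, Hug and Saor\'in G\'omez \cite{CHS}. The main new step is the converse: these inequalities force $S_i(K,\cdot)\ast g$ to be \emph{convex}. It rests on the integral identity in Proposition \ref{key}.

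\section{Spherical Convolution and Differential Inequalities}

We refer to \cite[Section 2]{Sch07} and \cite{SW} for spherical convolution. Integrable functions are identified with distributions by means of the spherical Lebesgue measure $dx$. Convolution from the right with a zonal measure is self-adjoint, commutes with rotations and maps linear functions to linear functions.

Let $\phi_k$ be the multiple of $(1+t)^k$ with integral one. For a distribution $\tau$ we have $\tau\ast\phi_k\to\tau$. The convergence is uniform if $\tau$ is continuous, and in $L^1$ if $\tau$ is integrable. If $\tau$ is zonal, then $\tau\ast\phi_k$ is a polynomial in $t$ of degree at most $k$. If $\tau$ is a support function, then so is $\tau\ast\phi_k$, see \cite{Kid} or \cite[Lemma 3.3]{Sch07}.

Let $X_l=t\,\partial/\partial x_l-x_l\,\partial/\partial t$ be the infinitesimal rotation in the plane of $e$ and $e_l$. We define $\D_j$ on distributions by
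\[\D_j=1+\frac1j\left(X_1^2+\cdots+X_j^2\right).\]
For zonal $g$ we have $X_l^2g=x_l^2g''-tg'$, in accordance with (\ref{Dj}). The operator $\D_j$ annihilates $t$ and commutes with convolution by $\phi_k$. On zonal distributions, $\D_{n-1}$ agrees with $\Box=1+\Delta_S/(n-1)$, where $\Delta_S$ is the spherical Laplacian.

\begin{lem}\label{closed}
(a) The limit of a convergent sequence of weakly positive distributions is weakly positive.

(b) If $g$ is zonal and $\D_jg$ is weakly positive, then $\D_jg+at\geq0$ for some $a\in\mathbb{R}$. Moreover, $\D_j(g\ast\phi_k)+a_kt\geq0$ with $a_k\to a$, and $a_k=0$ if $a=0$.
\end{lem}
\pf Let $\tau_k+y_k\cdot x\geq0$ and $\tau_k\to\tau$. Testing with the nonnegative functions $1\pm x_l$ shows that the vectors $y_k$ are bounded. A convergent subsequence gives (a).

The distribution $\D_jg$ is invariant under the reflection $x\mapsto2te-x$. Averaging over this reflection replaces any linear function by a multiple of $t$. Convolution with $\phi_k$ gives the rest of (b). \qed

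Given $g$, $j$ and $a$, we use on $(-1,1)$ the notation
\begin{equation}\label{pq}
p=g-tg'+at,\qquad q=(1-t^2)g''+jp.
\end{equation}
Away from the poles,
\begin{equation}\label{comb}
\D_jg+at=(1-\omega)p+\frac{\omega}{j}\,q,\qquad\omega=\frac{x_1^2+\cdots+x_j^2}{1-t^2}\in[0,1].
\end{equation}
Since $p'=a-tg''$, the distribution $\Lambda=(1-t^2)^{j/2}p$ satisfies
\begin{equation}\label{Lam}
\Lambda'=a(1-t^2)^{j/2}-t(1-t^2)^{j/2-1}q.
\end{equation}

\begin{lem}\label{ode}
Let $1\leq j\leq n-2$ and let $g$ be an integrable zonal function. Then $\D_jg+at\geq0$ on $S^{n-1}$ if and only if $p\geq0$ and $q\geq0$ on $(-1,1)$.
\end{lem}
\pf As $j\leq n-2$, the function $\omega$ takes both values $0$ and $1$ on every parallel. So for polynomials the assertion follows from (\ref{comb}). For general $g$, the ``only if'' part follows from Lemma \ref{closed} (b) by passing to the limit.

Conversely, let $p,q\geq0$. Then $g''$ is a Radon measure on $(-1,1)$, so $g$ is locally Lipschitz there. By (\ref{comb}), $\D_jg+at\geq0$ away from the poles.

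By (\ref{Lam}), $\Lambda'\leq|a|$ on $(0,1)$ and $\Lambda'\geq-|a|$ on $(-1,0)$. Thus the nonnegative function $\Lambda$ is bounded. With $\rho=\sqrt{1-t^2}$, we get $(g/t)'=(at-p)/t^2=O(\rho^{-j})$ near the poles. Hence
\[g=O(\rho^{1-j}),\qquad g'=O(\rho^{-j}),\qquad X_lg=-x_lg'=O(\rho^{1-j}).\]
Since $j-1<n-2$, integration by parts produces no boundary terms at the poles. So the integrable function $-x_lg'$ is the distributional derivative $X_lg$ on the whole sphere.

Let $\psi\geq0$ be smooth. Let $0\leq\chi_\varepsilon\leq1$ be smooth, equal to $1$ near the poles, supported within distance $\varepsilon$ of them, and with gradient $O(1/\varepsilon)$. Then
\[\langle\D_jg+at,\chi_\varepsilon\psi\rangle=\int\Big((g+at)\chi_\varepsilon\psi-\frac1j\sum_{l=1}^jX_lg\,X_l(\chi_\varepsilon\psi)\Big)dx=O(\varepsilon^{n-1-j}).\]
This tends to zero, while $\langle\D_jg+at,(1-\chi_\varepsilon)\psi\rangle\geq0$. \qed

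\section{Convex Bodies and Area Measures}

Standard facts on convex bodies, mixed volumes and valuations are taken from \cite{Schn}. From now on $1\leq i\leq n-1$ and
\[j=n-i,\qquad s=x_1.\]
A convex body is contained in a translate of another one exactly when the difference of their support functions is weakly positive.

If a sequence of support functions converges in the sense of distributions, then it converges uniformly to a support function. Indeed, the mean widths and Steiner points converge, so Blaschke's selection theorem applies.

We use the following results. Part (a) is from \cite[Theorem 2]{SW} and \cite{Dor}. Part (b) follows from \cite[Theorem 3]{SW} and the density of smooth valuations, see also \cite{Kno}. Part (c) is from \cite{BHO}, in the form stated in \cite[Lemma 3.2]{BOS}.

\begin{satz}\label{known}
(a) Every $\Phi\in\MVal$ satisfies (\ref{rep}), in the sense of measures, with $c_0,c_n\geq0$ and zonal finite signed measures $g_i$, unique up to multiples of $t$. If $\Phi\in\MVal_i$, then $g_i$ is an integrable function.

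(b) Every continuous, translation invariant, zonal real valued valuation of degree $i$ is a limit, uniformly on bounded sets, of valuations $\int f\,dS_i(K,\cdot)$ with smooth zonal $f$.

(c) For $g\in C[-1,1]$ put $Tg=g$ if $j=1$, and otherwise
\[Tg(t)=(1-t^2)^{(j-1)/2}g(t)+(j-1)\,t\int_0^tg(\tau)(1-\tau^2)^{(j-3)/2}d\tau.\]
Then $\int g\,dS_i(K,\cdot)=\int Tg\,dS(K[i],D[j-1],\cdot)$ for all $K\in\K$.
\end{satz}

Convexity of a convolution reduces to a single inequality.

\begin{lem}\label{crit}
Let $g$ be a polynomial. Then $S_i(K,\cdot)\ast g$ is a support function for all $K\in\K$ if and only if $\int\D_1g\,dS_i(K,\cdot)\geq0$ for all $K\in\K$.
\end{lem}
\pf A smooth function $F$ on the sphere is a support function if and only if $F''+F\geq0$ along all great circles. Since $K$ may be rotated, it suffices to consider the circle $e\cos\theta+e_1\sin\theta$ at $\theta=0$. For $F=S_i(K,\cdot)\ast g$ we have there $F''+F=\int(g-tg'+s^2g'')\,dS_i(K,\cdot)$. \qed

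We call $K$ \emph{smooth} if it is of class $C^\infty_+$. Passing to the bodies with support functions $h(K,\cdot)\ast\phi_k+1/k$ gives a smooth approximation which preserves inclusions.

For smooth $K$ let $H(x)$ be the Hessian of the $1$-homogeneous function $h(K,\cdot)$ at $x\in S^{n-1}$. Then $Hx=0$, and $x^\bot$ has an orthonormal eigenbasis $b_1,\ldots,b_{n-1}$ with eigenvalues $r_1,\ldots,r_{n-1}>0$. We choose these measurably in $x$. For $I\subseteq\{1,\ldots,n-1\}$ put $r_I=\prod_{l\in I}r_l$. The density of $S_i(K,\cdot)$ is $\binom{n-1}{i}^{-1}\sum_{|I|=i}r_I$.

Let $\psi$ be smooth and $h(K_\varepsilon,\cdot)=h(K,\cdot)+\varepsilon\psi$ for small $|\varepsilon|$. For a polynomial $g$, the symmetry of mixed volumes allows us to interchange $\psi$ and the function $x\mapsto g(u\cdot x)$. The second derivative of the $1$-homogeneous extension of the latter in the direction $b_l$ is $g-(u\cdot x)g'+(u\cdot b_l)^2g''$, evaluated at $u\cdot x$. Therefore
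\begin{equation}\label{var}
\frac{d}{d\varepsilon}\Big|_{0}(S_i(K_\varepsilon,\cdot)\ast g)(u)=\frac{j}{\binom{n-1}{i}}\int\psi(x)\sum_{|I|=i-1}r_I\,(\D_jg)(\vartheta_{x,I}^{-1}u)\,dx.
\end{equation}
Here $\vartheta_{x,I}$ is an orthogonal map that takes $e$ to $x$ and $e_1,\ldots,e_j$ to the $j$ vectors $b_l$, $l\notin I$.

We now prepare several integrations by parts. For $|I|=i$ let $E_I$ be the orthogonal complement of $\{b_l:l\in I\}$. It is a $j$-dimensional subspace containing $x$. For a continuous function $F$ of pairs $(x,E)$ with $x\in E$ and $\dim E=j$, put
\[[F]_K=\int_{S^{n-1}}\sum_{|I|=i}r_I\,F(x,E_I)\,dx.\]
If $F\geq0$, then $[F]_K\geq0$. If $F$ depends only on $x$, then $[F]_K=\binom{n-1}{i}\int F\,dS_i(K,\cdot)$. We write $F_1\sim F_2$ if $[F_1]_K=[F_2]_K$ for all smooth $K$. For instance, $t\sim0$ because area measures are centered.

Let $E(\xi,\eta)$ be the inner product of the orthogonal projections of $\xi$ and $\eta$ onto $E$, and put
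\[\alpha=E(e,e),\qquad\beta=E(e,e_1),\qquad\gamma=E(e_1,e_1),\qquad G=\alpha\gamma-\beta^2.\]

\begin{lem}\label{parts}
For a polynomial $f$ in $t$ put $\tilde f=tf'+jf$ and $\hat f=tf'+(j-1)f$. Then
\begin{align}
f'\alpha&\sim t\hat f,\label{p1}\\
f\gamma+sf'\beta&\sim s^2\tilde f,\label{p2}\\
f'G&\sim\hat f\,(t\gamma-s\beta),\label{p3}\\
fG&\sim s\tilde f\,(s\alpha-t\beta).\label{p4}
\end{align}
\end{lem}
\pf For any $n\times n$ matrix $M$, expansion in an eigenbasis of $H$ shows that the coefficient of $\lambda^i$ in $\det(M+\lambda H)$ is $\sum_{|I|=i}r_I\det M_{E_I}$. Here $M_E$ is the compression of $M$ to $E$.

Fix vectors $b,\eta$ and let $M=\mathrm{Id}+\varepsilon\,b\otimes b$. The matrix $M+\lambda H$ is a Hessian on $\mathbb{R}^n\setminus\{o\}$. By Piola's identity, the vector field $\mathrm{cof}(M+\lambda H)\eta$ is therefore divergence free. So is its coefficient $Y$ of $\lambda^i$, which is homogeneous of degree $-i$. Differentiating the determinant in the direction $\xi\otimes\eta$ gives, on the sphere,
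\[Y\cdot\xi=\sum_{|I|=i}r_I\Big(E_I(\xi,\eta)+\varepsilon\big(E_I(b,b)E_I(\xi,\eta)-E_I(b,\xi)E_I(b,\eta)\big)\Big).\]

Let $\chi$ be smooth on $\mathbb{R}^n\setminus\{o\}$ and homogeneous of degree $1-j$. Then $\chi Y$ has degree $1-n$, so it has the same flux through all spheres about $o$. The divergence theorem on a shell, together with homogeneity, yields $\int_{S^{n-1}}Y\cdot\nabla\chi\,dx=0$. Comparing powers of $\varepsilon$, we obtain
\begin{equation}\label{null}
E(\nabla\chi,\eta)\sim0,\qquad E(b,b)E(\nabla\chi,\eta)-E(b,\nabla\chi)E(b,\eta)\sim0.
\end{equation}

Let $\chi_1$ and $\chi_2$ be the extensions of degree $1-j$ of $f(t)$ and $sf(t)$. On the sphere,
\[\nabla\chi_1=f'e-\hat fx,\qquad\nabla\chi_2=fe_1+sf'e-s\tilde fx.\]
Note that $E(x,e)=t$ and $E(x,e_1)=s$. Now (\ref{null}) with $\chi=\chi_1$, $\eta=e$, $b=e_1$ gives (\ref{p1}) and (\ref{p3}). With $\chi=\chi_2$, $\eta=e_1$, $b=e$ it gives (\ref{p2}) and (\ref{p4}). \qed

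\section{Characterization of Generating Functions}

Let $\xi$ and $\eta$ be the orthogonal projections of $e$ and $e_1$ onto $E^\bot$. Besides the Gram determinant $G\geq0$, we need the nonnegative quantities
\begin{align*}
N&=|t\eta-s\xi|^2=t^2+s^2-t(t\gamma-s\beta)-s(s\alpha-t\beta),\\
G^\bot&=|\xi\wedge\eta|^2=1-\alpha-\gamma+G.
\end{align*}
Since $x\in E$, we have $|\xi|^2\leq1-t^2$, and hence
\begin{equation}\label{NG}
t^2G^\bot=|\xi\wedge(t\eta-s\xi)|^2\leq(1-t^2)N.
\end{equation}

\begin{prop}\label{key}
Let $j\geq2$, let $g$ be a polynomial and $a\in\mathbb{R}$. With $p,q$ as in (\ref{pq}), put
\[m(t)=\int_0^1q(\tau t)\,\tau^{j-1}d\tau,\qquad\ell=p-t^2g''+\frac{j-1}{j+1}\,at.\]
Then
\[\D_1g\ \sim\ qN+mG+\ell\,G^\bot.\]
\end{prop}
\pf Put
\[a_0=\frac{ja}{j+1},\qquad w=g-tg'+a_0t,\qquad f=tw+\frac{a_0}{j-1}.\]
Then $w'=a_0-tg''$, and direct computation gives
\[\tilde m=q,\qquad f'=w+tw'=\ell,\qquad\tilde w=q-g'',\qquad\hat f=t\tilde w+a_0=tq+w'.\]
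Write $z=t\gamma-s\beta-t$. By (\ref{p4}) applied to $m$,
\[qN+mG\sim qs^2-tqz.\]
By (\ref{p1}) and (\ref{p3}) applied to $f$,
\[\ell\,G^\bot=f'(1-\gamma)+f'(G-\alpha)\sim(w+tw')(1-\gamma)+(tq+w')z.\]
Adding these relations and applying (\ref{p2}) to $w$, we find
\begin{align*}
qN+mG+\ell\,G^\bot&\sim qs^2+w-(w\gamma+sw'\beta)\\
&\sim w+s^2(q-\tilde w)=\D_1g+a_0t.
\end{align*}
Since $t\sim0$, the proof is complete. \qed

The coefficient $\ell$ may be negative. The next lemma shows that the term $qN$ compensates for this.

\begin{lem}\label{coef}
If $p\geq0$ and $q\geq0$ in Proposition \ref{key}, then $t^2q+(1-t^2)\ell\geq0$ on $[-1,1]$.
\end{lem}
\pf We have
\begin{equation}\label{br}
t^2q+(1-t^2)\ell=(1+(j-1)t^2)\,p+\frac{j-1}{j+1}\,at(1-t^2).
\end{equation}
This is nonnegative where $at\geq0$. Replacing $g(t),a$ by $g(-t),-a$ if necessary, it remains to treat $a<0<t<1$. The function
\[W(t)=\frac{t(1-t^2)^{j/2+1}}{1+(j+1)t^2}\]
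satisfies
\[W'=(1-t^2)^{j/2}\left(\frac{2(1-t^2)}{(1+(j+1)t^2)^2}-1\right)\geq-(1-t^2)^{j/2}.\]
By (\ref{Lam}), $\Lambda'\leq-|a|(1-t^2)^{j/2}\leq|a|W'$ on $(0,1)$. Both $\Lambda$ and $W$ vanish at $1$. Hence $\Lambda\geq|a|W$, that is,
\[p\geq\frac{|a|\,t(1-t^2)}{1+(j+1)t^2}.\]
Since $\frac{1+(j-1)t^2}{1+(j+1)t^2}\geq\frac{j-1}{j+1}$, the right hand side of (\ref{br}) is nonnegative. \qed

\begin{prop}\label{suff}
Let $g$ be a zonal finite signed measure such that $\D_jg$ is weakly positive. Then $h(\Phi K,\cdot)=S_i(K,\cdot)\ast g$ defines a translatively monotone $\Phi\in\MVal_i$. If $\D_jg\geq0$, then $\Phi$ is monotone.
\end{prop}
\pf First let $g$ be a polynomial with $\D_jg+at\geq0$. We verify the inequality of Lemma \ref{crit}, and by continuity we may assume that $K$ is smooth.
\begin{itemize}
\item If $j=1$, the inequality holds because $t\sim0$.
\item If $j=n-1$, then $q\geq0$ by (\ref{comb}), and so $m\geq0$. Moreover $G^\bot=0$, since $\dim E^\bot=1$. The inequality follows from Proposition \ref{key}.
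\item If $2\leq j\leq n-2$, then $p,q,m\geq0$ by Lemma \ref{ode}. By (\ref{NG}) and Lemma \ref{coef},
\[(1-t^2)(qN+\ell\,G^\bot)\geq\big(t^2q+(1-t^2)\ell\big)G^\bot\geq0.\]
Again Proposition \ref{key} gives the inequality.
\end{itemize}
Thus $\Phi$ is well defined.

Let $K\subseteq L$ be smooth. We apply (\ref{var}) at the bodies $(1-\lambda)K+\lambda L$, with $\psi=h(L,\cdot)-h(K,\cdot)\geq0$. We have $(\D_jg)(\vartheta_{x,I}^{-1}u)\geq-a\,u\cdot x$. Integration over $\lambda\in[0,1]$ therefore gives
\[h(\Phi L,u)-h(\Phi K,u)\geq-a\,u\cdot y\]
with a vector $y$ independent of $u$. By approximation and Lemma \ref{closed} (a), $\Phi$ is translatively monotone. If $a=0$, it is monotone.

For general $g$, Lemma \ref{closed} (b) shows that the above applies to $g\ast\phi_k$. The support functions $S_i(K,\cdot)\ast g\ast\phi_k$ converge as distributions to $S_i(K,\cdot)\ast g$. Hence they converge uniformly to a support function, which defines $\Phi K$. The same compactness argument and the weak continuity of $S_i(K,\cdot)$ show that $\Phi$ is continuous. All other properties pass to the limit. \qed

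In the converse direction no convexity of the images is needed.

\begin{prop}\label{nec}
Let $g_1,\ldots,g_{n-1}$ be polynomials, let $c_0,c_n\in\mathbb{R}$, and denote by $F_K$ the right hand side of (\ref{rep}). If $F_L-F_K$ is weakly positive whenever $K\subseteq L$, then all $\D_{n-i}g_i$ are weakly positive. The same holds with ``nonnegative'' in place of ``weakly positive''.
\end{prop}
\pf Let $\mathcal{P}$ be the cone of weakly positive, respectively nonnegative, continuous functions. It is closed under uniform convergence.

Let $K$ be an ellipsoid whose principal directions at the normal $e$ are $e_1,\ldots,e_{n-1}$. The corresponding radii $r_1,\ldots,r_{n-1}>0$ can be prescribed freely. For smooth $\psi\geq0$, the derivative of $F_{K_\varepsilon}$ at $\varepsilon=0$ lies in $\mathcal{P}$.

The sum in (\ref{var}) is a mixed discriminant of Hessians, so it is continuous in $(x,u)$. Taking $\psi=\phi_k$ and letting $k\to\infty$, we see that $\mathcal{P}$ contains
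\[u\mapsto c_n\,r_1\cdots r_{n-1}+\sum_{d=1}^{n-1}\frac{n-d}{\binom{n-1}{d}}\sum_{|I|=d-1}r_I\,(\D_{n-d}g_d)(\vartheta_{e,I}^{-1}u).\]
By closedness this remains true for all $r_l\geq0$.

Given $i$, choose $r_1=\cdots=r_j=0$ and let the other $i-1$ radii equal $\lambda$. The result is a polynomial in $\lambda$ of degree at most $i-1$. Its coefficient of $\lambda^{i-1}$ is a positive multiple of $\D_jg_i$. Dividing by $\lambda^{i-1}$ and letting $\lambda\to\infty$ gives $\D_jg_i\in\mathcal{P}$. \qed

\pfof{THEOREM \ref{B}}
The conditions are sufficient by Proposition \ref{suff}.

Conversely, let $\Phi\in\MVal$ be translatively monotone, and let $g_i$ be the measures from Theorem \ref{known} (a). Convolution with $\phi_k$ preserves weak positivity. So Proposition \ref{nec} applies to $h(\Phi K,\cdot)\ast\phi_k$, and $\D_{n-i}(g_i\ast\phi_k)$ is weakly positive. By Lemma \ref{closed} (a), so is $\D_{n-i}g_i$. If $\Phi$ is monotone, the same argument gives $\D_{n-i}g_i\geq0$.

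By Proposition \ref{suff}, each $g_i$ generates an element of $\MVal_i$. It is therefore integrable by Theorem \ref{known} (a). \qed

\pfof{THEOREM \ref{A}}
If $g$ satisfies (\ref{ode1}), then $\D_1g+at\geq0$ by Lemma \ref{ode}. By Proposition \ref{suff}, (\ref{bm}) defines a translatively monotone element of $\MVal_{n-1}$, and it clearly takes Blaschke sums to Minkowski sums.

Conversely, let $\Phi$ be a Blaschke-Minkowski homomorphism. By \cite[Theorem 1.2]{Sch07} it has a continuous generating function $g$. The functions $S_{n-1}(K,\cdot)\ast g\ast\phi_k$ are support functions, so Lemma \ref{crit} gives
\[\int\D_1(g\ast\phi_k)\,dS_{n-1}(K,\cdot)\geq0\qquad\mbox{for all }K\in\K.\]
Surface area measures are dense in the cone of nonnegative centered measures. A smooth function with nonnegative integral against all these measures is weakly positive \cite[Lemma 4.2]{Sch07}. Hence $\D_1(g\ast\phi_k)$ is weakly positive, and Lemmas \ref{closed} and \ref{ode} give (\ref{ode1}).

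By Theorem \ref{B}, $\Phi$ is monotone if and only if $\D_1g\geq0$, which is (\ref{ode1}) with $a=0$. If $g$ is smooth in $t$, the Hessian of its $1$-homogeneous extension has on $x^\bot$ the eigenvalues
\begin{equation}\label{eig}
g-tg'\qquad\mbox{and}\qquad(1-t^2)g''+g-tg'.
\end{equation}
Applying this to $g\ast\phi_k$, we see that $\D_1g\geq0$ if and only if $g$ is a support function. \qed

\section{Monotone Valuations and Mixed Volumes}

A map $\Phi\in\MVal$ is determined by the zonal real valued valuation $h(\Phi\,\cdot\,,e)$. In the monotone case there is no hidden convexity condition on this valuation.

\begin{koro}\label{bij}
The map $\Phi\mapsto h(\Phi\,\cdot\,,e)$ is a bijection from the monotone elements of $\MVal$ onto the nonnegative, monotone, continuous, translation invariant and zonal real valued valuations on $\K$.
\end{koro}
\pf If $\Phi$ is monotone, then $h(\Phi K,e)\geq h(\Phi\{o\},e)=c_0\geq0$. So only surjectivity needs proof.

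Let $\varphi$ be a valuation with the listed properties, and define continuous functions on the sphere by $F_K(\vartheta e)=\varphi(\vartheta^{-1}K)$. By McMullen's decomposition,
\[\varphi=c_0+\varphi_1+\cdots+\varphi_{n-1}+c_nV,\]
with $\varphi_i$ zonal of degree $i$. Since $\varphi\geq0$, we have $c_0,c_n\geq0$.

Fix $k$ and approximate $\varphi_i$ as in Theorem \ref{known} (b). This shows that the degree $i$ part of $K\mapsto F_K\ast\phi_k$ is a pointwise limit of maps $K\mapsto S_i(K,\cdot)\ast g$, with polynomials $g$ of degree at most $k$. Such maps form a finite dimensional space, so the limit is one of them.

By Propositions \ref{nec} and \ref{suff}, $F_K\ast\phi_k$ is a support function. Hence so is $F_K$. The map defined by $h(\Phi K,\cdot)=F_K$ is the required monotone element of $\MVal$. \qed

For example, $u\mapsto V(K[i],L_1^u,\ldots,L_j^u)$ is a support function for every $K\in\K$ and all bodies of revolution $L_1,\ldots,L_j$. Likewise, every nonnegative zonal measure $\sigma$ on the Grassmannian of $i$-planes yields a Minkowski valuation with $h(\Phi K,e)=\int\mathrm{vol}_i(K|E)\,d\sigma(E)$. Crofton representations of this type were introduced in \cite{Sch10}.

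\pfof{THEOREM \ref{C}}
By Corollary \ref{bij}, every expression of the stated form defines a monotone element of $\MVal$.

Conversely, let $\Phi$ be monotone and write it as in Theorem \ref{B}. Since $S_1(K,\cdot)=\Box h(K,\cdot)$, the term of degree one is $h(K,\cdot)\ast\mu$. Here $\mu=\Box g_1=\D_{n-1}g_1$ is nonnegative and centered.

Let $i\geq2$ and $g=g_i\ast\phi_k$. By Lemma \ref{ode} we have $p,q\geq0$ with $a=0$. The function $f=Tg$ is continuous on $[-1,1]$, and differentiation gives
\[f-tf'=(1-t^2)^{(j-1)/2}p,\qquad(1-t^2)f''+f-tf'=(1-t^2)^{(j-1)/2}q.\]
By (\ref{eig}), the $1$-homogeneous extension of $f$ is convex on every segment that misses the axis. As $n\geq3$, such segments are dense, so the extension is convex. Thus $f=h(M_k,\cdot)$ for a body of revolution $M_k$, and Theorem \ref{known} (c) gives
\[(S_i(K,\cdot)\ast g_i\ast\phi_k)(e)=nV(K[i],M_k,D[j-1]).\]

Taking for $K$ the unit ball $B$ shows that $V(B[i],M_k,D[j-1])$ is bounded in $k$. The numbers $V(B[i],[o,y],D[j-1])$, $y\in S^{n-1}$, have a positive minimum. Therefore the diameters of the $M_k$ are bounded. After translations along the axis, a subsequence of $nM_k$ converges to a body of revolution $L_i$. Passing to the limit and rotating proves the formula. \qed

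\section{Examples and Polytopal Images}

The generating functions of Blaschke-Minkowski homomorphisms exhibited in \cite{Sch07} are the support functions and the function $b(t)=\sqrt{1-t^2}\arccos(-t)$, which belongs to the second mean section operator of Goodey and Weil \cite{GW}. For $g=b$, $j=1$, $a=2$ and $t=\cos\theta$ one finds
\[q=0,\qquad p\sin\theta=\pi-\theta+\sin\theta\cos\theta\geq0.\]

Now let $f=\max\{0,t-\sqrt{1-t^2}\}$. Adding $f$ to $b$ adds to $q$ a positive point mass at $\theta=\pi/4$. It lowers $p\sin\theta$ by $1$ on $(0,\pi/4)$, where $p\sin\theta>3\pi/4$. By Theorem \ref{A}, $b+f$ generates a Blaschke-Minkowski homomorphism.

This example lies outside the cone spanned by the earlier ones and their reflections. Indeed, suppose that $b+f=h+c\,b(t)+c'b(-t)$ with a support function $h$ and $c,c'\geq0$. The second expression in (\ref{eig}) must be nonnegative for $h$, which forces $c=c'+1$. Then $h=f-c'\pi\sqrt{1-t^2}$, and so $h-th'<0$ near $t=1$. This is impossible.

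\pfof{THEOREM \ref{E}}
Let $g=1+jt^2$. By (\ref{p1}) with $f=t$ we have $\alpha\sim jt^2$. Hence
\[\D_1g=1-jt^2+2js^2\sim1-\alpha+2js^2\geq0.\]
By Lemma \ref{crit}, $g$ generates an element of $\MVal_i$, which is even. On the other hand, $\D_jg$ takes the value $1-j<0$ at both poles. So it is not weakly positive, and Theorem \ref{B} applies. \qed

\pfof{THEOREM \ref{F}}
Let $g$ and $a$ be as in Theorem \ref{A}, and let $p,q$ be defined by (\ref{pq}) with $j=1$. The zonal distribution $\sigma=\Box g+at$ is an average of rotated copies of $\D_1g+at$. It is therefore a nonnegative measure. On $(-1,1)$ we have $(n-1)\sigma=(n-2)p+q$.

Suppose that $K$ has interior points and that $\Phi K$ is a polytope. Then $h(\Phi K,\cdot)$ is linear on a nonempty open set $U\subseteq S^{n-1}$. Thus $S_{n-1}(K,\cdot)\ast\sigma=\Box h(\Phi K,\cdot)$ vanishes on $U$. For every smooth $\psi\geq0$ supported in $U$ we get
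\[\int\psi\ast\sigma\,dS_{n-1}(K,\cdot)=0.\]
Fix a point $\vartheta e$ in the support of $S_{n-1}(K,\cdot)$. All the continuous nonnegative functions $\psi\ast\sigma$ vanish there, so $\sigma$ vanishes on $\vartheta^{-1}U$.

Consequently $p=q=0$ on an open interval. On this interval $g''=0$, and so $a=p'=0$. By Theorem \ref{A}, $g$ is the support function of a body of revolution. For such generating functions the assertion is \cite[Theorem 5.3]{Sch07}. \qed

\end{document}
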